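\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{hyp}[thm]{Hypothesis}
\numberwithin{equation}{subsection}

\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
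\newcommand{\ocM}{\overline{\mathcal{M}}}
\newcommand{\uX}{\underline{X}}
\newcommand{\uY}{\underline{Y}}
\newcommand{\uD}{\underline{D}}
\newcommand{\spec}{\operatorname{Spec}}

\begin{document}

\title{Very free $\A^1$-curves from curves of arbitrary genus}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 14M22, Secondary 14G17, 14A21}

\begin{abstract}
We prove a criterion for separable $\A^1$-connectedness of log smooth varieties which holds in every characteristic and assumes no rational curves. It is enough that a projective center carries one curve, of any genus and with positive contact, on which the log tangent bundle is ample. This strengthens a theorem of Chen and Zhu. The main step is to show that a smooth projective variety is separably rationally connected as soon as its tangent bundle is ample on some curve.
\end{abstract}
\maketitle

\tableofcontents

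\section{Introduction}\label{sec:intro}

The base field $\kk$ is algebraically closed. Its characteristic is arbitrary unless we say otherwise.

\subsection{$\A^1$-curves and centers}

An \emph{$\A^1$-curve} on a variety is a non-constant proper morphism from the affine line. The variety is \emph{separably $\A^1$-connected} if some family of $\A^1$-curves has a dominant and separable two-point evaluation map. This is the counterpart, for open varieties, of separable rational connectedness \cite{KMM}.

Chen and Zhu \cite{CZ} showed that this property can be detected deep in the boundary. Let $X$ be a log smooth variety, and let $X^\circ$ be the open set where its log structure is trivial. A \emph{center} is a closed stratum $Y\subset X\smallsetminus X^\circ$. Its underlying variety $\uY$ is smooth. Each $\delta\in P:=\Gamma(\uY,\ocM_Y)$ defines a line bundle $L(\delta)$ on $\uY$, and the \emph{total contact order} of a curve $f:C\to\uY$ is the linear form $\delta\mapsto\deg f^*L(\delta)$. A center with constant $\ocM_Y$ is \emph{fully free} if it contains free rational curves whose total contact orders are non-negative on $P$ and span $(P^{gp})^\vee\otimes\kk$.

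\begin{thm}[{\cite[Theorem 1.3]{CZ}}]\label{thm:CZ}
If $X$ has a center which is proper, separably rationally connected and fully free, then $X^\circ$ is separably $\A^1$-connected.
\end{thm}

Both main hypotheses ask for free rational curves, and in positive characteristic these are hard to find. The curves given by Bend-and-Break need not be free, and a uniruled variety may have no free rational curve at all \cite{Kollar}. The recent constructions of rational and log rational curves by jets \cite{DGGSWX,CT} are carried out in characteristic zero, where freeness comes from generic smoothness.

\subsection{Main result and applications}

We remove the rational curves from the hypothesis. Say that $f:C\to\uY$ has \emph{positive contact} if $\deg f^*L(\delta)>0$ for all non-zero $\delta\in P$.

\begin{thm}\label{thm:main}
Let $X$ be a log smooth variety with a projective center $Y$. Suppose that there is a curve $f:C\to\uY$, of any genus and with positive contact, such that $f^*T_X$ is ample. Then $X^\circ$ is separably $\A^1$-connected.
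\end{thm}

\begin{remark}
Suppose that $X$ comes from a simple normal crossings pair $(\uX,\uD)$. Then $\uY$ is a minimal stratum of $\uD$. The hypothesis says that $T_{\uX}(-\log\uD)$ is ample on $C$, and that $\uD_i\cdot C>0$ for each component $\uD_i$ containing $\uY$.
\end{remark}

For projective centers, Theorem \ref{thm:CZ} falls under the case $C=\PP^1$, see Remark \ref{rem:compare}. Curves of high genus are much easier to produce than free rational curves. This gives a criterion which involves only slopes of sheaves.

\begin{thm}\label{thm:slope}
Let $X$ be a log smooth variety with a projective center $Y$. Suppose that, for some polarization of $\uY$, every non-zero subsheaf of $\Omega_X|_{\uY}$ has negative degree, and $L(\delta)$ has positive degree for all non-zero $\delta\in P$. Then $X^\circ$ is separably $\A^1$-connected.
\end{thm}

Complements of ample divisors are treated in \cite[Theorem 1.5]{CZ} in characteristic zero. Here is a version for all characteristics.

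\begin{corollary}\label{cor:ample}
Let $\uD_1+\dots+\uD_r$ be a simple normal crossings divisor with ample components on a smooth projective variety $\uX$, with $\uY=\bigcap\uD_i$ of positive dimension. Assume that
\begin{enumerate}
\item $\mu_{\max}(\Omega_{\uY})<0$ for some polarization;
\item the classes of $\uD_1,\dots,\uD_r$ are linearly independent in $H^1(\uY,\Omega_{\uY})$.
\end{enumerate}
Then $\uX\smallsetminus\bigcup\uD_i$ is separably $\A^1$-connected.
\end{corollary}

These results are proved in Section \ref{sec:log}.

\subsection{Very free rational curves}

The hypothesis of Theorem \ref{thm:main} turns out to force $\uY$ to be separably rationally connected. Proving this takes up most of the paper.

\begin{thm}\label{thm:rational}
Let $Y$ be a smooth projective variety of positive dimension, and let $\cE$ be a vector bundle on $Y$. If $T_Y\oplus\cE$ is ample on some curve $f:C\to Y$, then it is ample on some rational curve $g:\PP^1\to Y$. In particular, $Y$ is separably rationally connected if and only if $T_Y$ is ample on some curve.
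\end{thm}

In characteristic zero, the last assertion follows from the work of Bogomolov and McQuillan \cite{BM}. In positive characteristic, Gounelas \cite{Gou} proved it for surfaces and left the general case open. Criteria based on Shen's foliation \cite{Shen}, such as those of \cite{Tian,STZ}, start from a free rational curve. Theorem \ref{thm:rational} and Proposition \ref{prop:curve} show, with no such assumption and for any Picard number, that $\mu_{\max}(\Omega_Y)<0$ implies separable rational connectedness. This applies for instance to every smooth Fano variety with semistable tangent bundle.

We do not treat centers which are proper but not projective. Nor do we prove a version of Theorem \ref{thm:main} for curves which do not lie in a center.

\subsection{The grafting method}

Without free curves, the usual smoothing of combs is not available. We replace teeth by \emph{grafts}, which are maps from a punctured formal surface to $Y$. A graft records the bubbling of a tree of rational curves off an arc, together with a local smoothing. The proof of Theorem \ref{thm:rational} has three parts.

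In Section \ref{sec:jets}, a degree estimate produces many grafts on a generic arc. It rests on the divergence of the harmonic series in the degree of weighted jet bundles. This goes back to Green and Griffiths \cite{GG}, and was used to construct rational curves in \cite{DGGSWX,CT}. We need a form of it for inhomogeneous equations, with control of the tangent cone of the solutions.

In Section \ref{sec:class}, we degenerate $C$ and use Frobenius repeatedly to build grafts on a constant arc whose classes approach the ray of $[C]$. Punctured surface germs with a constant arc are also used by Xu and Xu \cite{XX}, on varieties which already have a very free curve.

In Section \ref{sec:obstruction}, the grafts of the first kind cancel the obstruction to attaching one of the second kind. We obtain rational curves whose classes approach the ray of $[C]$. On a flag bundle, this numerical statement gives ampleness.

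\subsection{Notations}

Log structures are fine and saturated. As in \cite{CZ}, $\uX$ is the scheme underlying a log scheme $X$, and $T_X=\Omega_X^\vee$ is the log tangent bundle. A curve on a variety is a morphism from a smooth connected projective curve.

Sections \ref{sec:definition}--\ref{sec:obstruction} involve no log structures. There $Y$ is a smooth projective variety of dimension $n\geq1$, and $\operatorname{char}\kk=p>0$ except in the last paragraph of Section \ref{sec:obstruction}. We write $J_m(Y)$ for the space of $m$-jets and $\partial^{[i]}$ for the Hasse derivatives in $z$. A rational curve over an extension of $\kk$ can be spread out and specialized to one over $\kk$, keeping its class and any given constructible property. We do this without comment.

\section{Basic definitions}\label{sec:definition}

\subsection{Grafts}

Fix very ample line bundles $H_1,\dots,H_\rho$ spanning $N^1(Y)_{\mathbb Q}$. Let $\hat Y$ be the affine multicone over $Y$, whose points are tuples of vectors $x=(x^{(1)},\dots,x^{(\rho)})$. For a field $\kappa\supset\kk$, put
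\[
R=\kappa[[z,\tau]],\qquad S=\spec R\smallsetminus\{(z,\tau)\}.
\]

\begin{definition}
A \emph{graft} over $\kappa$ is a morphism $G:S\to Y$. Its \emph{stock} is the arc $h:\spec\kappa[[z]]\to Y$ extending $G|_{\tau=0}$. The graft is \emph{generic} if, for every $m$, the $m$-jet of $h$ maps to the generic point of $J_m(Y)$.
\end{definition}

For a line bundle $M$ on $Y$, the bundle $G^*M$ is trivial. A generator restricts to a rational section of $h^*M$, and we denote its pole order by $M\cdot[G]$. After resolving the indeterminacy of $G$, this is the degree of $M$ on the exceptional part of the divisor $\{\tau=0\}$. We thus get an effective class $[G]\in N_1(Y)$, which vanishes only if $G$ extends to $\spec R$.

In coordinates, a graft is a point $x\in\hat Y(R)$ such that the entries of each $x^{(i)}$ generate an ideal containing a power of $(z,\tau)$. The vector $x^{(i)}(z,0)$ vanishes to order $H_i\cdot[G]$.

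We freely enlarge $\kappa$ and replace $\kappa[[\tau]]$ by a finite extension. This changes neither the stock nor the class. A \emph{point of the disc} is a point $z=\zeta$ of $S$ with $\zeta\in\tau\kappa[[\tau]]$. By Weierstrass preparation,
\begin{equation}\label{equ:zeros}
\begin{gathered}
\text{a section of $G^*M$ which has order $l$ on the stock}\\
\text{has $l+M\cdot[G]$ zeros on the disc.}
\end{gathered}
\end{equation}

Let $y=(y_1,\dots,y_n)$ be \'etale coordinates near $h(0)$, and expand $y\circ G$ in $\kappa((z))[[\tau]]^n$. If its polar part in $z$ is non-zero, it has the form $\tau^r(\theta+O(\tau))$ with $\theta\neq0$. We call $\theta$ the \emph{tail} of $G$. It is the polar part of a vector field along $h$. By Taylor's formula it is independent of $y$, and its image under a morphism, if non-zero, is the tail of the image of $G$.

\subsection{Sprays}

We use two forms of Hensel's lemma. The first is an easy case of Elkik's theorem \cite{Elkik}.

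\begin{lemma}\label{lem:newton}
Let $V\subset\A^N_\kappa$ be a smooth closed subvariety, with ideal generated by $F=(F_1,F_2,\dots)$. There is a constant $c$ with the following property. Let $t\in\{z,\tau\}$, $e\geq1$ and $m>ce$. If $x\in t^{-e}R^N$ and $F(x)\equiv0\bmod t^m\tau R$, then $x$ is congruent modulo $t^{m-ce}\tau R$ to a point of $V(R[1/t])$.
\end{lemma}

\begin{proof}
By smoothness, $\kappa[x]/(F)^2\to\kappa[x]/(F)$ has a section. So there is a polynomial map $\phi\equiv\mathrm{id}\bmod(F)$ with $F\circ\phi\in(F)^2$. If $c$ is large compared with the degrees in these identities, the iterates of $\phi$ on $x$ converge to the required point.
\end{proof}

For the second, let $Z$ be an affine variety, and let $(y,y')$ be \'etale coordinates on a principal open set $\{D\neq0\}$. The translation $(y,y')\mapsto(y+u,y')$ lifts to a formal flow $\Theta(x,u)$. The coefficient of $u^\alpha$ in $\Theta$ lies in $D^{-c|\alpha|}\cO(Z)$ for some constant $c$ (Eisenstein's theorem). Hence, for $A>c$,
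\begin{equation}\label{equ:flow}
\Theta(x,D^Au)\ \text{ converges $D$-adically and is congruent to $x$ modulo $D^{A-c}$.}
\end{equation}

\begin{definition}
Let $\cO$ be a regular $\kk$-domain and $u=(u_1,\dots,u_n)$. A \emph{spray of order $a$} over $\cO$ is a point $\Gamma\in\hat Y(\cO[u][[z,\tau]])$ such that
\begin{enumerate}
\item each $\Gamma^{(i)}$ generates an ideal containing a power of $(z,\tau)$;
\item each $\Gamma^{(i)}|_{\tau=0}$ is a power of $z$ times a unimodular vector;
\item the resulting arc is $h(z)+z^a(\varepsilon u+O(z))$ in some \'etale coordinates, with $h\in\cO[[z]]^n$ and $\varepsilon\in\cO^\times$.
\end{enumerate}
We call $h$ the stock of $\Gamma$.
\end{definition}

Substituting power series $u=u(z)$ gives grafts of one and the same class $[\Gamma]$. Their stocks run exactly once through the arcs congruent to $h$ modulo $z^a$.

\begin{lemma}\label{lem:spray}
Let $x$ be a graft over $\kappa$ of non-zero class.
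\begin{enumerate}
\item There is a spray $\Gamma$ over $\kappa$ with $\Gamma|_{u=0}=x$.
\item Suppose that $x$ is generic, and let $N\geq1$. There are a smooth affine $\kk$-variety $T=\spec\cO$ with $\cO\subset\kappa$, and a spray $\Gamma\equiv x\bmod(z,\tau)^N$ over $\cO$ of order $a\geq N$, whose stock defines a flat morphism $T\to J_{a-1}(Y)$.
\item Suppose that $x$ is generic, and let $B\subset J_m(Y)$ be closed of codimension at least two. There is a generic graft of the same class whose $m$-jet with respect to $z$, a morphism $S\to J_m(Y)$, avoids $B$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given finitely many points of $Y$, including $h(0)$, choose a multihomogeneous form $D$ which vanishes at none of them and such that $\{D\neq0\}\subset Y$ has \'etale coordinates $y$. We take $D$ divisible by a linear form in each $x^{(i)}$, and use these linear forms as $y'$ on $\hat Y$. Since $D(x)\in(z,\tau)$, the series $\Gamma=\Theta(x,D(x)^Au)$ is a spray for $A\gg0$. This proves (1).

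For (2), fix a large $A$, and hence $a$. By Artin approximation \cite{Artin}, we may replace $x$ by an algebraic power series solution so close to it that the $(a-1)$-jet of the stock is unchanged. Its coefficients lie in a finitely generated algebra $\cO\subset\kappa$. Localize $\cO$ and apply the same formula.

For (3), the $m$-jet of $x$ meets $B$ at finitely many points of $S$. Choose $D$ non-zero at their images, and substitute $u=\sum_{l\leq m}u_lz^l$ in $\Gamma$, where the entries of the $u_l$ are indeterminates. The new graft is generic. Where $D(x)=0$ its $m$-jet is that of $x$, and so lies outside $B$. Where $D(x)\neq0$, the Jacobian of the $m$-jet of $y(x)+D(x)^Au$ with respect to the $u_l$ is invertible. Suppose that such a point of $S$, with local equation $\pi$, maps to $b\in B$. There are two functions vanishing at $b$ whose differentials are independent at $b$. Their pull-backs are multiples of $\pi$, so their gradients with respect to the $u_l$ are proportional modulo $\pi$. This is a contradiction.
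\end{proof}

We call $(T,\Gamma)$ as in (2) a \emph{family approximating $x$}. The class and the tail of $x$ depend on finitely many coefficients. So for large $N$ the family has the class of $x$, and if $x$ has a tail, then the polar part of $\Gamma$ is $\tau^r(\theta_t+O(\tau))$, where $\theta_t$ depends only on $t\in T$.

\subsection{Gluing}

Grafts can be attached to other grafts.

\begin{lemma}\label{lem:compose}
Let $G$ be a graft and let $\zeta_1,\dots,\zeta_l$ be distinct points of the disc. Let $G_j$ be a graft over $K=\kappa((\tau))$ whose stock is $w\mapsto G(\zeta_j+w)$. Then there is a graft with the same stock as $G$ and with class $[G]+\sum[G_j]$.
\end{lemma}

\begin{proof}
We may assume $[G_j]\neq0$. Choose sprays $\Gamma_j$ through the $G_j$, of orders $a_j$, in variables $(w,\tau')$. The ring $A=R[1/\tau]$ is a principal ideal domain with completion $K[[w]]$ at $\zeta_j$. We deform $G$ on $\spec A\smallsetminus\{\zeta_j\}$, together with series $u_j(w)$, order by order in $\tau'$, so that it agrees with $\Gamma_j(u_j)$ over $K((w))$. At each order the map lifts, since its source is affine. The discrepancy lies in $\bigoplus_jG^*T_Y\otimes K((w))$. It is the sum of a section away from the $\zeta_j$ and of terms divisible by $w^{a_j}$, and the latter are absorbed by the $u_j$.

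Let $x$ represent $G$. For every $m$, formal gluing gives $\tilde x\in\hat Y(A[\tau']/\tau'^m)$ and vectors $\xi^{(i)}$ with
\[
\tilde x^{(i)}\equiv\prod_j(z-\zeta_j)^{H_i\cdot[G_j]}\,x^{(i)}\bmod\tau',\qquad
\langle\tilde x^{(i)},\xi^{(i)}\rangle=\tau'^s,
\]
where $s$ is independent of $m$. Lift $\tilde x$ and $\xi$ to polynomials in $\tau'$, and put $\tau'=\tau^N$. Then $(\tilde x,\tau^{-sN}\xi)$ has entries in $\tau^{-sN-O(1)}R$. It satisfies the equations of the smooth affine variety
\[
\{(x,\xi): x\in\hat Y,\ \langle x^{(i)},\xi^{(i)}\rangle=1\text{ for all }i\}
\]
modulo $\tau^{(m-s)N-O(1)}$. Take $m>(c+1)s$ and then $N\gg0$. Lemma \ref{lem:newton} gives an exact solution, whose first component is the required graft.
\end{proof}

We next attach grafts to a rational curve $g:\PP^1\to Y$. Fix distinct points $z_1,\dots,z_l$, each with a local coordinate $z$. Let $\Gamma_j$ be a spray of order $a_j$ over a complete regular local $\kk$-algebra $\cO_j$ with residue field $\kk$. Assume that its stock at the closed point agrees with $g$ at $z_j$ modulo $z^{a_j}$. For an Artin local $\kk$-algebra $B$, let $\cD(B)$ be the set of the following data:
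\begin{itemize}
\item a deformation $g_B$ of the restriction of $g$ to $\PP^1\smallsetminus\{z_j\}$;
\item local maps $t_j:\cO_j\to B$, elements $\tau_j\in\mathfrak m_B$, and series $u_j\in B[[z]]^n$, such that $\Gamma_j(t_j,u_j,z,\tau_j)$ agrees with $g_B$ over $B((z))$.
\end{itemize}

\begin{lemma}\label{lem:glue}
The functor $\cD$ is pro-represented by a complete local ring of dimension at least
\[
\chi(g^*T_Y)+\sum_j(1+\dim\cO_j-na_j).
\]
A $\kk[[\pi]]$-point of $\cD$ gives a rational curve over $\kk((\pi))$ of class $[g]+\sum_{\tau_j\neq0}[\Gamma_j]$. This curve is defined by binary forms over $\kk[[\pi]]$ which are unit multiples of the $\Gamma_j^{(i)}$ near $z_j$.
\end{lemma}

\begin{proof}
The functor $\cD$ is a fiber product of three smooth functors, each of which preserves fiber products of Artin rings. Its tangent and obstruction spaces are the kernel and cokernel of
\[
H^0(\PP^1\smallsetminus\{z_j\},g^*T_Y)\oplus\bigoplus_j\bigl(\kk^{1+\dim\cO_j}\oplus\kk[[z]]^n\bigr)\longrightarrow\bigoplus_jg^*T_Y\otimes\kk((z)).
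\]
The $j$-th summand $\kk[[z]]^n$ maps isomorphically onto the vector fields divisible by $z^{a_j}$. So both spaces are finite dimensional, and the index is the stated number. Now apply Schlessinger's criterion \cite{Sch}.

Given a $\kk[[\pi]]$-point, glue $g_B^*H_i$ to trivial bundles near the $z_j$ by means of $\Gamma_j^{(i)}$, modulo each power of $\pi$. This gives binary forms of degree $H_i\cdot([g]+\sum[\Gamma_j])$. On the generic fiber, their only common zeros are the points $z_j$ with $\tau_j=0$, with multiplicity $H_i\cdot[\Gamma_j]$.
\end{proof}

Let $(T,\Gamma)$ be a family of order $a$, and let $t\in T(\kk)$ lie over the jet of $g$ at $z_j$. To \emph{attach $(T,t)$ at $z_j$}, we choose a smooth slice of dimension $na$ through $t$ which is quasi-finite over $J_{a-1}(Y)$, and take its completed local ring as $\cO_j$. This contributes $1$ to the sum in Lemma \ref{lem:glue}.

\begin{corollary}\label{cor:krull}
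If families are attached at $l>h^1(g^*T_Y)$ points, then $\cD$ has a $\kk[[\pi]]$-point with some $\tau_j\neq0$.
\end{corollary}

\begin{proof}
The locus where all $\tau_j$ vanish is finite over the deformation space of $g$. Its dimension is at most $h^0(g^*T_Y)<\chi(g^*T_Y)+l$.
\end{proof}

\section{Grafts on generic arcs}\label{sec:jets}

\subsection{The set-up}\label{ss:setup}

If $\cE$ is an ample bundle on a curve, then $\mu_{\min}$ of its Frobenius pull-backs tends to infinity, see \cite[Section 2]{Gou}. Suppose that $\cE$ has rank $r$ and that $\mu_{\min}(\cE)$ is large in terms of $r$ and the genus; this is an open condition. Then $H^1(\cE(-c))=0$ for every point $c$. Moreover,
\begin{equation}\label{equ:flag}
\begin{gathered}
\text{$\cE$ has a filtration whose successive quotients, starting with the subbundle,}\\
\text{are line bundles of degrees $0<d_1<\dots<d_r$.}
\end{gathered}
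\end{equation}
Indeed, a general section of a globally generated bundle of rank at least two vanishes nowhere. So we can take out line subbundles of degrees $1,\dots,r-1$ in turn, and $\mu_{\min}$ does not drop on passing to the quotients.

\begin{hyp}\label{hyp}
The curve $f:C\to Y$ has genus $\gamma\geq1$, and $f^*T_Y$ is ample with large $\mu_{\min}$. We fix a point $c\in C$, and write $[C]$ for $f_*[C]$.
\end{hyp}

This is in force until the proof of Theorem \ref{thm:class} is complete. The deformations of $(C,c,f)$ which satisfy the hypothesis form a space that is smooth over $\mathcal M_{\gamma,1}\times Y$. Let $Y_0\subset Y$ be the image of its component through $(C,c,f)$. It is open and contains $y_0:=f(c)$.

\subsection{An affine model}\label{ss:model}

Fix $a\geq1$. We combine Jouanolou's device with a dilatation at $y_0$. Embed $Y\subset\PP^N$ with $y_0=[1:0:\dots:0]$. After composing with Frobenius, $f$ is constant modulo the $a$-th power of the ideal of $c$, and $f^*T_Y(-ac)$ is ample. Let $\Lambda$ be a line bundle of large degree on $C$. For a general $\xi\in H^0(\Lambda\otimes f^*\cO(-1))^{N+1}$, the matrix $P^0=f\otimes\xi$ has rank one everywhere and non-zero trace.

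Consider the vector bundle
\[
\mathbb E=\Lambda^{(N+1)^2}\oplus\cO(c)\oplus\Lambda(-ac)^{N(N+1)}
\]
with coordinates $(P,t,P')$. Let $\cV\subset\mathbb E$ be the closure of the locus where $t\neq0$, the matrix $P$ has rank one and image in $Y$, and
\[
\operatorname{tr}P=\operatorname{tr}P^0,\qquad P_{ij}=t^aP'_{ij}\quad(i\geq1).
\]
The open set $\{P\neq0\}$ of $\cV$ is smooth over the dilatation of $Y\times\operatorname{Tot}\cO(c)$ obtained by adjoining $\mathfrak m_{y_0}/t^a$, and hence is smooth over $C$. It contains the generic fiber. The matrix $P^0$ and the canonical section of $\cO(c)$ give a section of $\cV$. Its normal bundle is filtered by $f^*\Omega_{\PP^N}\otimes\Lambda$, $f^*T_Y(-ac)$ and $\cO(c)$, so it is ample.

Pull everything back by Frobenius, so that $\mathbb E$ is globally generated and this normal bundle has large $\mu_{\min}$. The space of sections is then smooth at our section, with smooth evaluation maps. Take a generic arc $h$ in this space, over an algebraically closed field $\kk'$, and extend scalars on $C$ to $\kk'$. Put $\kappa=\overline{\kk'(C)}$ and $V=\cV_\kappa$. We have arranged the following.
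\begin{itemize}
\item $V$ is a smooth affine variety, of dimension $\nu$ say, with a morphism $V\to Y$ which is constant, equal to $y_0$, on the scheme $\{t^a=0\}$.
\item The arc $h$ in $V$ has $t(h(0))\neq0$, so $V\to Y_\kappa$ is smooth at $h(0)$. All jets of the image of $h$ in $Y$ are generic.
\item The bundle $\cT=h(0)^*T_{\cV/C}$ is filtered by line bundles of positive degree, and $\cN=\mathbb E/\cT$ by line bundles of non-negative degree.
\end{itemize}

\subsection{The degree estimate}

Choose generators $F$ of the ideal of $\cV$, with values in a line bundle $\cL$ on $C$ of positive degree. For $e\geq1$ we consider two spaces of Laurent polynomials $x$ with coefficients in $\mathbb E$. Each has a base point $o$ and a closed subscheme $Z$. Write $F(x)=\sum F_lz^l$.
\begin{enumerate}
\item[(I)] Here $x=h(0)+\sum_{j=1}^ex_{-j}z^{-j}$ and $o=h(0)$. The scheme $Z$ is defined by $F(x)=0$.
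\item[(II)] Here $x=\sum_{l=-e}^Kx_lz^l$, with $K=c_0e$ for a large constant $c_0$, and $o$ is the truncation of $h$. The scheme $Z$ is defined by $F_l=0$ for $l\leq K-e$.
\end{enumerate}
Let $\cC$ be the fiber at $o$ of the normal cone of $Z_\kappa$ along $\{x_{-1}=\dots=x_{-e}=0\}$. It is a cone in the space $\cT_e$ of polar parts of order at most $e$ of vector fields on $V$, along the constant arc in case (I) and along $h$ in case (II).

The space $\cT_e$ has linear coordinates $v_\alpha$, namely $\nu$ coordinates of \emph{weight} $w_\alpha=j$ for the coefficient of $z^{-j}$. List them by decreasing weight, and within each weight according to the filtration of $\cT^\vee$. Then initial segments of the list span subbundles over $C$. Use the lexicographic order in which later variables are larger. Call a set of indices \emph{independent} if no monomial in the corresponding variables lies in the initial ideal of $\cC$.

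\begin{proposition}\label{prop:estimate}
In both cases there is an independent set $A$ such that
\[
\sum_{\alpha\notin A}\frac1{w_\alpha}=O\bigl(\sqrt{\log e}\,\bigr)\qquad(e\to\infty).
\]
\end{proposition}

\begin{proof}
Let $\cO$ be the completion along $o$ of the structure sheaf of our space of Laurent polynomials. It is a sheaf of algebras on $C$. Let $\mathfrak n$ be the ideal of $o$, let $I$ be that of $Z$, and put $\mathfrak t=I+(x_{-1},\dots,x_{-e})$.

\medskip\noindent
{\bf Step 1. A weight filtration.}
Give weight $j$ to $x_{-j}$. In case (I), give weight $e$ to each $F_l$. In case (II), give weight $1$ to $x_l-o_l$ for $l\geq0$, and weight $\min(e,K+1-l)$ to $F_l$ for $l\leq K$. Let $W_M$ be the ideal generated by the products of total weight at least $M$. Then $I\subset W_e$.

Locally on $C$, write $x=(x',x'')$, where $x'$ are \'etale coordinates on $\cV/C$, and choose local equations $F''$ among the $F$ with $\partial F''/\partial x''$ invertible. The $x'_l-o'_l$ and $F''_l$, with $l$ in the range of the variable coefficients of $x$, are formal coordinates. We claim that $W$ is the monomial filtration defined by their weights.

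We must check that the other generators have at least the assigned weight in the monomial filtration. Suppose that $x''_{-j}$ has weight at least $\min(j,i)$ for all $j$, as it does for $i=1$. Split $x=x_++x_-$ into its regular and polar parts, and consider the coefficient of $z^{-j}$ in $F''(x)$. It has weight $e$. Its terms linear in $x'_-$ have weight at least $j$, and its terms of higher degree in $x_-$ have weight at least $\min(j,i+1)$. Since $\partial F''/\partial x''(x_+)$ is invertible, $x''_{-j}$ has weight at least $\min(j,i+1)$. By induction, $x''_{-j}$ has weight at least $j$.

Consequently the coefficient of $z^{-j}$ in $\phi(x)$ has weight at least $j$, for any function $\phi$ regular near $h(0)$. This takes care of $F''_l$ for $l<-e$. Writing each $F$ as a combination of the $F''$ then proves the claim.

Choose the formal coordinates compatibly with the filtrations of $\cT$ and $\cN$. There are $d=O(e)$ of them, and they include the $v_\alpha$. The coordinate with index $\beta$ has a weight $w_\beta$, and generates a graded piece of $\mathfrak n/\mathfrak n^2$ of degree $-\mu_\beta\leq0$. For the $v_\alpha$ we have $\mu_\alpha\geq1$. The vector bundle $\cO/W_M$ has rank $r_M\sim\mathrm{const}\cdot M^d$, and is filtered by the line bundles corresponding to the monomials of weight less than $M$. Thus
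\begin{equation}\label{equ:deg1}
\deg\cO/W_M=-\sum_\beta\mu_\beta N_\beta,\qquad N_\beta=\sum_{l\geq1}r_{M-lw_\beta}.
\end{equation}

\medskip\noindent
{\bf Step 2. A second filtration.}
Filter $\cO/W_M$ by the powers of $I$, and refine by adding the monomials in the generators $F_l$ of $I$ one at a time. The pieces are quotients of $\cL^{-i}\otimes\cO/I$ with $i<M/e$. Filter further by the powers of $\mathfrak t$, then by the powers of $\mathfrak n$, and finally by monomials. Each final piece is a quotient of a line bundle. It is generated by a product of three monomials: one in the generators of $I$, one in the $v_\alpha$, and one in the coordinates outside $\mathfrak t$. The piece is torsion if the second monomial lies in the initial ideal of $\cC$.

The generators of the non-torsion pieces form a basis of the generic fiber of $\cO/W_M$. Let $N'_\beta$ be the sum, over this basis, of the exponent of the coordinate $\beta$ in the last two monomials. Torsion sheaves have non-negative degree, so
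\begin{equation}\label{equ:deg2}
\deg\cO/W_M\geq-\frac Me\,r_M\deg\cL-\sum_\beta\mu_\beta N'_\beta.
\end{equation}
The multiples of the $l$-th power of the coordinate $\beta$ span a space of dimension $r_{M-lw_\beta}$. So at most this many basis elements have exponent at least $l$, and $N'_\beta\leq N_\beta$. Comparing \eqref{equ:deg1} with \eqref{equ:deg2} gives
\begin{equation}\label{equ:deficit}
\sum_\alpha(N_\alpha-N'_\alpha)\leq\frac Me\,r_M\deg\cL .
\end{equation}

\medskip\noindent
{\bf Step 3. Averaging.}
Let $l_0$ exceed all exponents in a set of monomial generators of the initial ideal. For each basis element, the set of $\alpha$ such that $v_\alpha$ has exponent at least $l_0$ is independent. Let $p_\alpha$ be the proportion of basis elements for which $\alpha$ is not in this set. Then
\[
N_\alpha-N'_\alpha\geq\sum_{l\geq l_0}\bigl(r_{M-lw_\alpha}-(1-p_\alpha)r_M\bigr)^+ .
\]
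Let $M\to\infty$ along a subsequence on which the $p_\alpha$ converge. After division by $Mr_M$, the right side tends to
\[
\frac1{w_\alpha}\int_0^1\bigl((1-s)^d-1+p_\alpha\bigr)^+ds\geq\frac{p_\alpha^2}{2dw_\alpha}.
\]
By \eqref{equ:deficit}, $\sum p_\alpha^2/w_\alpha\leq2d\deg\cL/e=O(1)$. Since $\sum1/w_\alpha=O(\log e)$, the Cauchy--Schwarz inequality gives $\sum p_\alpha/w_\alpha=O(\sqrt{\log e})$. The left side is an average of $\sum_{\alpha\notin A}1/w_\alpha$ over independent sets $A$.
\end{proof}

By partial summation, Proposition \ref{prop:estimate} has the following consequence. For fixed $\epsilon>0$ and $s_0$, and for large $e$,
\begin{equation}\label{equ:density}
\#\{\alpha\notin A:w_\alpha\leq s\}<\epsilon s\quad\text{for some $s$ with $s_0\leq s\leq e$.}
\end{equation}

\subsection{Rational curves with general jets}

An arc $\phi$ in $V$ has a \emph{prolongation}, namely the arc $z\mapsto(\text{$m$-jet of $\phi$ at $z$})$ in $J_m(V)$.

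\begin{lemma}\label{lem:ode}
Let $B\subsetneq J_m(V)$ be closed. There is $\epsilon>0$ such that, for all large $s$, the $s$-jets of the arcs at $h(0)$ whose prolongation lies in $B$ are contained in a closed set of dimension at most $(\nu-\epsilon)s$.
\end{lemma}

\begin{proof}
Work in an affine chart with \'etale coordinates $y_i$. For $l\leq s-m$, let $A_{s,l}(B)$ be the scheme of $s$-jets at $h(0)$ whose prolongation lies in the reduced scheme $B$ modulo $z^l$. We show by Noetherian induction on $B$ that its codimension is at least $\epsilon l-O(1)$.

Choose a function $\Psi$ vanishing on $B$ such that $B'=B\cap\{d\Psi=0\}$ is smaller than $B$. Let $\Psi_{ij}$ be its partial derivative with respect to $\partial^{[j]}y_i$. By the Nullstellensatz, the jets in $A_{s,l}(B)$ on which all $\Psi_{ij}$ have order at least $l/2$ lie in $A_{s,\lfloor l/c\rfloor}(B')$, for a constant $c$. These are covered by induction.

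At any other jet, the tangent space of $A_{s,l}(B)$ is killed modulo $z^l$ by the operator $\xi\mapsto\sum\Psi_{ij}\partial^{[j]}\xi_i$. For a suitable $i$, this operator sends $\xi_i=z^k$ to $\chi(k)z^{k+k_0}$ plus higher terms. Here $-m\leq k_0<l/2$, and $\chi(k)=\sum_{j\leq m}c_j\binom kj$ with not all $c_j$ zero. Taking finite differences shows that $\chi$ cannot vanish at $m+1$ consecutive integers. So the operator has rank at least $l/(2m+2)-O(1)$ modulo $z^l$.
\end{proof}

\begin{proposition}\label{prop:seed}
For every dense open set $U\subset J_m(Y)$ there is a rational curve $g:\PP^1\to Y$ whose $m$-jet at a general point of $\A^1$ lies in $U$.
\end{proposition}

\begin{proof}
In case (I), the points of $Z_\kappa$ are maps $\A^1\to V$ in the variable $1/z$, and $\cC$ is the tangent cone of $Z_\kappa$ at $o$. If the proposition fails, their prolongations all lie in the preimage $B\subsetneq J_m(V)$ of the complement of $U$. By Lemma \ref{lem:ode}, the image of $Z_\kappa$ in the space of $s$-jets has dimension at most $(\nu-\epsilon)s$ for $s_0\leq s\leq e$. The projection of $\cC$ lies in the tangent cone of the closure of this image. The variables of an independent set are algebraically independent on $\cC$, so at most $(\nu-\epsilon)s$ of them have weight at most $s$. This contradicts \eqref{equ:density}.
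\end{proof}

\subsection{Tails and ramified points}

\begin{proposition}\label{prop:tails}
\
\begin{enumerate}
\item For every $\epsilon>0$ there are a power $q$ of $p$ and finitely many generic grafts in $Y$, with a common stock, such that the span of their tails meets the space of polar parts of order at most $q$ in codimension less than $\epsilon q$.
\item For every $a$ there are a generic graft $G$ in $Y$ and a point $\zeta$ of the disc such that $G(\zeta+w)\equiv y_0\bmod w^a$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $\Sigma$ be the span of the tails of all $x\in V(R[1/z])$ with $x|_{\tau=0}=h$. Each such $x$ induces a generic graft in $Y$, since $Y$ is proper.

We use case (II). Let $0\neq\theta\in\cC(\kappa)$. Take a curve through $[\theta]$ on the blow-up of $Z_\kappa$ along $\{x_{-1}=\dots=x_{-e}=0\}$, not contained in the exceptional divisor. It gives a point $x\in Z(\kappa[[\tau]])$ centered at $o$ whose polar part has leading coefficient proportional to $\theta$. After adding $h-o$ to $x$, we have $F(x)\in z^{K-c'e}\tau R$, where $c'$ depends only on $F$. If $c_0$ is large enough, Lemma \ref{lem:newton} corrects $x$ to an exact solution with the same polar part and with stock $h$. Thus $\cC(\kappa)\subset\Sigma$.

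A linear form vanishing on $\Sigma\cap\cT_e$ is therefore nilpotent on $\cC$, and its leading variable is not indexed by $A$. The number of such leading variables of weight at most $s$ is the codimension of $\Sigma\cap\cT_s$ in $\cT_s$. Apply \eqref{equ:density} with $\epsilon/p$, and let $q$ be the largest power of $p$ not exceeding $s$. Then $\Sigma\cap\cT_q$ has codimension less than $\epsilon q$. Since $V\to Y_\kappa$ is smooth at $h(0)$, projecting to $Y$ proves (1).

Taking $\epsilon=1$, we find an $x$ whose tail is not killed by $dt$. Then $t(x)=z^{-l}t_1$ with $l>0$ and $t_1\in R\smallsetminus zR$. Since $t_1(z,0)$ has order $l$, the function $t(x)$ vanishes at a point $\zeta\neq0$ of the disc. This proves (2).
\end{proof}

\section{Grafts of prescribed class}\label{sec:class}

\subsection{The Frobenius construction}

\begin{proposition}\label{prop:special}
Let $y_1\in Y_0$. There are sprays $\Gamma_m$ over $\kk$, of orders $a_m$ and with constant stock $y_1$, such that
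\[
[\Gamma_m]=\lambda_m[C]+O(a_m),\qquad\lambda_m/a_m\to\infty\quad(m\to\infty).
\]
\end{proposition}

\begin{proof}
{\bf Step 1. Degenerate the curve.}
The deformations of $(C,c,f)$ which send the marked point to $y_1$ dominate $\mathcal M_{\gamma,1}$. This stack is irreducible, and its boundary contains curves all of whose components are rational \cite{DM}. Take a one-parameter family tending to such a curve, and resolve singularities and indeterminacies. We get a smooth projective surface $\cS$, a fibration $\cS\to B$ with a section $\sigma$, and a morphism $\Phi:\cS\to Y$ with $\Phi\circ\sigma=y_1$. The general fiber is a deformation of $f$ satisfying Hypothesis \ref{hyp}. One fiber $\cS_0=\{s=0\}$, where $s$ is a local parameter on $B$, is reducible, has simple normal crossings support, and has only rational components.

Let $m_0$ be the largest multiplicity in $\cS_0$. Let $q_0$ be a power of $p$ with $q_0\geq-E^2$ for all components $E$ of $\cS_0$.

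\medskip\noindent
{\bf Step 2. Construct grafts in $\cS$.}
We construct grafts $G_m$ in $\cS$ over $\kk$, with stock $\sigma|_{s=z^{q_0^m}}$, such that
\begin{equation}\label{equ:growth}
[G_m]=\sum_En_EE,\qquad n_E\geq0,\qquad\sum_En_E\geq\frac{m\,q_0^{m-1}}{2m_0}.
\end{equation}
Let $G_0$ be the arc $\sigma|_{s=z}$, viewed as a graft independent of $\tau$.

Suppose that $G_m$ is given. Its image in $B$ has class zero, so $s\circ G_m$ lies in $R$, and it has $q_0^m$ zeros on the disc. Let $\zeta$ be a zero of multiplicity $l$. The arc $\phi(w)=G_m(\zeta+w)$ meets some component $E$ with multiplicity $l'\geq l/2m_0$. The graft $G_m(z^{q_0},\tau)$ has class $q_0[G_m]$, and its arc at $\zeta^{1/q_0}$ is $\phi(w^{q_0})$.

Put $d=-E^2>0$. Since $H^1(E,T_\cS|_E\otimes\cO(jd))=0$ for $j\geq1$, the formal neighborhood of $E$ is isomorphic to that of the zero section of $\cO_{\PP^1}(-d)$. Write $\phi=(\phi_1,\phi_2)$ in base and fiber coordinates, so that $\phi_2$ has order $l'$. Consider
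\[
(b_1,b_2)=\bigl(\phi_1(w^{q_0})+\tau'w^{-l'},\ \phi_2(w^{q_0})\bigr).
\]
As $q_0\geq d$, the functions $b_1^ib_2$ with $0\leq i\leq d$ are power series in $(w,\tau')$ without constant term. Hence $(b_1,b_2)$ maps the formal blow-up of the ideal $(w^{l'},\tau')$ to the formal neighborhood of $E$. By Grothendieck's existence theorem, it defines a graft. This graft has stock $\phi(w^{q_0})$ and class $l'E$.

Attach one such graft to $G_m(z^{q_0},\tau)$ for each zero $\zeta$, using Lemma \ref{lem:compose}. The resulting graft $G_{m+1}$ satisfies \eqref{equ:growth}.

By \eqref{equ:zeros}, $E\cdot[G_m]$ is the number of zeros of the equation of $E$ on the disc, minus its order on the stock. Both numbers lie between $0$ and $q_0^m$. The kernel of the intersection form on the components of $\cS_0$ is spanned by $\cS_0$. Therefore $[G_m]=\lambda_m\cS_0+O(q_0^m)$, and \eqref{equ:growth} shows that $\lambda_m/q_0^m\to\infty$.

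\medskip\noindent
{\bf Step 3. Bound the order of the spray.}
View $\Phi$ as a section of the relative scheme of morphisms from the fibers of $\cS\to B$ to $Y$. At its general point, this scheme is smooth over $B\times Y$ by evaluation along $\sigma$. Apply the flow $\Theta$ of Section \ref{sec:definition} to an affine neighborhood of $\Phi|_{\cS_0}$ in the component containing this section. For a fixed large $A$, it gives a morphism
\[
\cS\times_B\spec\kk[u][[s]]\longrightarrow Y
\]
which equals $\Phi$ at $u=0$, and which sends $\sigma$ to $y_1+s^Au$ in \'etale coordinates. Compose it with $G_m$. Line bundles on the complement of $\{z=\tau=0\}$ in $\spec\kk[u][[z,\tau]]$ are trivial, so the composite is a spray. It has order $a_m=Aq_0^m$ and class $\Phi_*[G_m]$.
\end{proof}

\subsection{Classes of generic grafts}

\begin{corollary}\label{cor:span}
The class $[C]$ lies in the real span of the classes of generic grafts.
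\end{corollary}

\begin{proof}
Take $y_1=y_0$, and let $(G,\zeta)$ be given by Proposition \ref{prop:tails}(2) with $a=a_m$. Substituting a suitable $u(w)$ in $\Gamma_m$ gives a graft whose stock is the arc of $G$ at $\zeta$. By Lemma \ref{lem:compose}, both $[G]$ and $[G]+[\Gamma_m]$ are classes of generic grafts. So the span contains every $[\Gamma_m]/\lambda_m$, and hence their limit $[C]$.
\end{proof}

\section{Cancelling the obstructions}\label{sec:obstruction}

Fix non-zero classes $\beta_1,\beta_2,\dots$ of finitely many generic grafts, whose span contains $[C]$. Embed $\Omega_Y$ as a subbundle of $H^{\oplus N}$, where $H$ is a power of $H_1$, and put $b=\max_iH\cdot\beta_i$. Apply Proposition \ref{prop:tails}(1) with $\epsilon=1/b$. This fixes $q$ and finitely many grafts. Choose families approximating these grafts closely enough to preserve their tails. We call them the \emph{auxiliary families}.

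\subsection{Jet subspaces}

For an arc $h$ put $\cP(h)=h^*\Omega_Y/z^q$. The residue pairing identifies $\cP(h)$ with the dual of the space of polar parts of order at most $q$. These spaces form a vector bundle $\cP$ on $J_m(Y)$ for $m\geq q$. A section $\omega$ of $\Omega_Y$ along a curve or a graft has a $(q-1)$-jet $j\omega$, with values in $\cP$.

\begin{definition}
A \emph{jet subspace} $\cG\subset\cP$ is a subspace of the fiber of $\cP$ over the perfect closure of the function field of some $J_m(Y)$.
\end{definition}

A jet subspace determines $\cG(h)\subset\cP(h)$ for every arc $h$ over a perfect field whose jet lies in a certain dense open set. By Galois descent, spans and intersections taken over the fibers of a family $T\to J_{a-1}(Y)$ give jet subspaces. Our basic example is the annihilator $\cW$ of those polar parts of order at most $q$ which are linear combinations of the tails $\theta_t$. Here $t$ runs over the points of the auxiliary families above the given jet. By construction,
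\begin{equation}\label{equ:rank}
b\cdot\operatorname{rk}\cW<q.
\end{equation}

For a large power $Q$ of $p$, the $Q$-th Frobenius twist $\cG^{[Q]}$ extends to a saturated subsheaf of $F_Q^*\cP$ on $J_m(Y)$. Since $J_m(Y)\to Y$ is a locally trivial fibration in affine spaces, $\det\cG^{[Q]}$ is the pull-back of a line bundle $M$ on $Y$.

\begin{lemma}\label{lem:det}
If $\cG$ has rank $r>0$, then $M\cdot[C]<0$, and $M\cdot\beta_i\leq rQb$ for all $i$.
\end{lemma}

\begin{proof}
The bundle $\cP$ is filtered by copies of $\Omega_Y$. So there is a non-zero map $M\to F_Q^*\Omega_Y^{\otimes r}$ on $J_m(Y)$, and hence a non-zero section of $H^{rQ}\otimes M^{-1}$. Its pull-back to a generic graft has order zero on the stock, and \eqref{equ:zeros} gives the second inequality.

The direct image of $\cO_{J_m(Y)}$ is filtered by tensor products of symmetric powers of $\Omega_Y$. Thus, on $Y$, the bundle $M$ maps non-trivially to the tensor product of $F_Q^*\Omega_Y^{\otimes r}$ with some symmetric powers of $\Omega_Y$. Take the leading term of this map along the graph of $f$ in $C\times Y$, which adds one more symmetric power. By \eqref{equ:flag}, we get a non-zero map from $f^*M$ to a bundle filtered by line bundles of negative degree.
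\end{proof}

\begin{lemma}\label{lem:certificate}
Let $0\neq\cG\subset\cW$ be a jet subspace. There are a family $(T,\Gamma)$ of class $\beta_i$ for some $i$, and linear forms $\ell_t$ on $\cP$ depending algebraically on $t\in T$, with the following properties.
\begin{enumerate}
\item For general $t$, the form $\ell_t$ does not vanish on $\cG$.
\item Let $x'$ be a graft in the variables $(z,\pi)$, obtained from $\Gamma$ by substituting $t\in T(\kk[[\pi]])$, $u\in\kk[[z,\pi]]^n$ and $0\neq\tau\in\pi\kk[[\pi]]$. Let $\omega$ be a section of $x'^*\Omega_Y$ such that $j\omega$ lies generically in $\cG$. If the restriction $\bar\omega$ of $\omega$ to the stock is regular, then $\ell_{t(0)}(\bar\omega)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:det} and the choice of the $\beta_i$, we have $M\cdot\beta_i\neq0$ for some $i$. By Lemma \ref{lem:spray}(3), there is a generic graft $x$ of class $\beta_i$, over an algebraically closed field $\kappa$, along whose jets $\cG^{[Q]}$ is a subbundle. Let $h$ be its stock and $r=\operatorname{rk}\cG$. Call a section $\omega$ of $x^*\Omega_Y$, defined after adjoining $\tau^{1/Q}$, \emph{admissible} if $j\omega$ lies generically in $\cG$.

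Suppose that admissible sections $\omega_1,\dots,\omega_r$ have regular restrictions to the stock, giving a basis of $\cG(h)$. Then $(j\omega_1\wedge\dots\wedge j\omega_r)^{[Q]}$ is a section of $x^*M$ of order zero on the stock. It has $M\cdot\beta_i$ zeros on the disc, so it has at least one zero $\zeta$. Some non-trivial linear combination of the $\omega_k$, with coefficients independent of $z$, is then divisible by $(z-\zeta)^q$. Since $j$ commutes with multiplication by $(z-\zeta)^q$, the zero has multiplicity at least $qQ$. But $M\cdot\beta_i\leq rQb<qQ$ by Lemma \ref{lem:det} and \eqref{equ:rank}, a contradiction.

Hence there is a linear form $\ell$ on $z^{-b}h^*H^{\oplus N}/z^qh^*H^{\oplus N}$ which kills the restrictions of all admissible sections, but does not kill $\cG(h)$. It remains to express this by a condition on finitely many coefficients of $x$.

Trivialize $x^*H$ by means of $x$, so that $\omega$ becomes a vector of power series. Admissibility, including the condition of lying in $x^*\Omega_Y$, is a system of equations linear in the $(\partial^{[k]}\omega)^Q$ for $k<q$. Its coefficients are polynomials over $\kk$ in $x$ and the Hasse derivatives of $x$. Write $\omega=\sum_{k<q}z^k\omega^{(k)}$, where the $\omega^{(k)}$ are series in $z^q$. Put $Z=z^{qQ}$, and let $\tilde\omega$ be the vector of the $Q$-th powers of the entries of all the $\omega^{(k)}$. It is an arbitrary vector over $R'=\kappa[[Z,\tau]]$. Expanding the equations in the basis $1,z,\dots,z^{qQ-1}$ turns them into a linear system $\mathsf N(x)\tilde\omega=0$ over $R'$.

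Since $b<q$, the $Q$-th power of $\ell$ is a linear form in $\tilde\omega\bmod(Z^2,\tau)$. It is the coefficient of $Z$ in $\psi\tilde\omega|_{\tau=0}$, for some row vector $\psi$ over $\kappa[Z]$. The solutions form an $R'$-module, so $\psi\tilde\omega\in(Z^2,\tau)$ for every solution. By the Artin--Rees lemma, the same holds for every solution modulo $(Z^A,\tau^A)$, if $A$ is large. The ring $R'/(Z^A,\tau^A)$ is self-injective. Hence there is a row vector $\eta$ such that
\begin{equation}\label{equ:certificate}
Z^{A-2}\tau^{A-1}\psi\equiv\eta\,\mathsf N(x)\mod(Z^A,\tau^A).
\end{equation}

Let $(T,\Gamma)$ approximate $x$ to high order, with the coefficients of $\ell,\psi,\eta$ regular on $T$. This defines $\ell_t$, and (1) holds. The congruence \eqref{equ:certificate} remains true for every $x'$ as in (2). For $\omega$ as in (2) we have $\mathsf N(x')\tilde\omega=0$. Since $Z,\tau$ is a regular sequence in $\kk[[Z,\pi]]$, we get $\psi\tilde\omega\in(Z^2,\tau)$. Thus $\ell_{t(0)}(\bar\omega)=0$.
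\end{proof}

Starting from $\cW$ and repeatedly replacing $\cG$ by $\cG\cap\bigcap_t\ker\ell_t$, we obtain jet subspaces
\[
\cW=\cG_0\supsetneq\cG_1\supsetneq\dots\supsetneq0 .
\]
Fix $m\gg0$ and a dense open set $U\subset J_m(Y)$, lying over $Y_0$, on which all these subspaces are defined and are given by the stated spans and intersections.

\subsection{A curve without obstructions}

Call $g:\PP^1\to Y$ \emph{good} if $g(0)\in Y_0$ and its jet at a general point of $\A^1$ lies in $U$. Good curves exist by Proposition \ref{prop:seed}. For a good curve, let
\[
\cK_i(g)\subset H^0\bigl(\PP^1,g^*\Omega_Y\otimes\Omega_{\PP^1}((q+1)\cdot0)\bigr)
\]
be the space of sections $\omega\,dz$ such that $j\omega$ lies generically in $\cG_i$.

\begin{lemma}\label{lem:poles}
Let $g$ be good. For all but finitely many $z_1\in\A^1$, no rational section $\omega$ of $g^*\Omega_Y$ with $j\omega$ generically in $\cW$ has a pole at $z_1$ of order between $1$ and $b$.
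\end{lemma}

\begin{proof}
These sections form a vector space over $\kk(z^q)$, of dimension $r$ say. Let $F$ be the map $z\mapsto z^q$. The fibers of $F_*g^*\Omega_Y$ are the spaces $\cP$, so $r\leq\operatorname{rk}\cW$. Suppose that $D$ is a sum of $l$ distinct points at which such poles occur. Our vector space defines a subbundle of $F_*(g^*\Omega_Y(bD))$ of rank $r$ and degree at least $l-O(1)$. This subbundle contains a line bundle of degree at least $l/r-O(1)$. By adjunction, $ql/r\leq bl+O(1)$. By \eqref{equ:rank}, $l$ is bounded.
\end{proof}

\begin{proposition}\label{prop:unobstructed}
There is a good curve $g$ with $\cK_0(g)=0$.
\end{proposition}

\begin{proof}
Choose a good curve $g$ which minimizes $\sum_k\dim\cK_k(g)$. Suppose that $\omega\,dz\in\cK_i(g)\smallsetminus\cK_{i+1}(g)$. Let $T$ be the family given by Lemma \ref{lem:certificate} for $\cG_i$. At more than $h^1(g^*T_Y)$ general points $z_j$, attach $(T,t_j)$, where $t_j$ is chosen so that $\ell_{t_j}$ does not kill the jet of $\omega$ at $z_j$. By Corollary \ref{cor:krull} and Lemma \ref{lem:glue}, we get a curve $g'$ over $\kk((\pi))$ with, say, $\tau_1\neq0$. It is good, because it reduces to $g$ away from the $z_j$.

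After a finite base change, each $\cK_k(g')$ is a space of vectors of binary forms over $\kk((\pi))$. Its limit at $\pi=0$ has the same dimension. The limit consists of rational sections along $g$ with jets in $\cG_k$, whose only new poles are at the $z_j$ and have order at most $b$. By Lemma \ref{lem:poles} there are no such poles, so the limit is contained in $\cK_k(g)$. By Lemma \ref{lem:certificate}(2) at $z_1$, the limit of $\cK_i(g')$ does not contain $\omega\,dz$. This contradicts minimality.
\end{proof}

\subsection{Rational curves of prescribed class}

\begin{thm}\label{thm:class}
Under Hypothesis \ref{hyp}, the class $[C]$ is a limit of positive multiples of classes of rational curves $\PP^1\to Y$.
\end{thm}

\begin{proof}
Let $g_0$ be given by Proposition \ref{prop:unobstructed}. Let $\Gamma_m$ be given by Proposition \ref{prop:special} for $y_1=g_0(0)$. Choose $a\in\{a_m,a_m+1\}$ prime to $p$, and put
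\[
v=z^a,\qquad g(z)=g_0(v),\qquad\cE=g^*T_Y(-a_m\cdot0).
\]
Away from $0$ and $\infty$ we use translates of $v$ as local coordinates. Then the jets of $g$ are those of $g_0$.

\medskip\noindent
{\bf Step 1. The tails span $H^1(\cE)$.}
A tail at a point $z_1\neq0,\infty$ defines a class in $H^1(\cE)$. We claim that the tails of the auxiliary families, at the points of any dense open subset of $\PP^1$, span $H^1(\cE)$.

By Serre duality, a linear form which kills them is a section of $g^*\Omega_Y\otimes\Omega_{\PP^1}(a_m\cdot0)$ whose jets lie generically in $\cW$. Since $q$ is prime to $a$, this section can be written as $\sum_{0\leq i<a}z^{qi}\omega_i(v)\,dv$. The summands are its eigencomponents for the group of $a$-th roots of unity, so each has the same properties. The operator $j$ commutes with $z^{qi}$, so $j\omega_i$ lies generically in $\cW$. Comparing orders shows that $\omega_i\,dv$ is regular away from $v=0$, and has a pole of order at most $q+1$ there. Thus $\omega_i\,dv\in\cK_0(g_0)=0$, which proves the claim.

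\medskip\noindent
{\bf Step 2. Attach the grafts.}
Put $l=h^1(\cE)$, so that $l=O(a_m)$. By Step 1, we can attach auxiliary families at distinct points $z_1,\dots,z_l$ so that their tails $\theta_1,\dots,\theta_l$ form a basis of $H^1(\cE)$. At $z_0=0$ we use the spray $\Gamma_m$. By Lemma \ref{lem:glue},
\[
\dim\cD\geq\chi(g^*T_Y)+l+1-na_m=h^0(\cE)+1.
\]
Impose $h^0(\cE)$ equations, each of which fixes one coordinate of $g_B$ at some further point. Choose them so that no non-zero section of $\cE$ satisfies their linearizations. There remains a non-constant $\kk[[\pi]]$-point of $\cD$.

\medskip\noindent
{\bf Step 3. At this point $\tau_0\neq0$.}
Suppose that $\tau_0=0$. If the deformation $g_B$ were trivial, then its polar parts would vanish, so all $\tau_j$ would be zero. The $t_j$ would then be constant by quasi-finiteness, and so would the $u_j$. This is impossible.

Let $\xi\neq0$ be the leading term of $g_B$ in $\pi$. It is a section of $g^*T_Y$ away from $z_0,\dots,z_l$. Since $\tau_0=0$, it vanishes to order at least $a_m$ at $z_0$. For $j\geq1$, the polar part of $g_B$ at $z_j$ is a power of $\tau_j$ times $\theta_j+O(\pi)$. So the polar part of $\xi$ is a multiple of $\theta_j$. The $\theta_j$ are independent in $H^1(\cE)$, so $\xi\in H^0(\cE)$. The added equations force $\xi=0$, a contradiction.

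We have therefore found a rational curve whose class is the sum of $a[g_0]$, of $[\Gamma_m]$, and of at most $l$ classes of auxiliary families. This class is $\lambda_m[C]+O(a_m)$. Now let $m\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:rational}}

We may assume that $C$ has positive genus. Suppose first that $\operatorname{char}\kk=p>0$. Let $Y'\to Y$ be the bundle of complete flags in $T_Y\oplus\cE$, with tautological subquotients $L_1,L_2,\dots$. By \eqref{equ:flag}, the composite of $f$ with a power of Frobenius lifts to a curve in $Y'$ on which $0<\deg L_1<\deg L_2<\cdots$. The bundle $T_{Y'/Y}$ is filtered by the $L_j\otimes L_i^{-1}$ with $i<j$, so $T_{Y'}$ is ample on this curve. After a further Frobenius, Theorem \ref{thm:class} applies to $Y'$. It gives a rational curve in $Y'$ on which every $L_i$ has positive degree. Then $T_Y\oplus\cE$ is ample on its image in $Y$.

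In characteristic zero, spread out $(Y,\cE,f)$ over a finitely generated subring of $\kk$. On a general closed fiber the hypothesis still holds, so we obtain a curve $g$ there. Since $H^1(g^*T_Y)=0$, this curve lifts to characteristic zero, and ampleness is an open condition. \qed

\section{Very free $\A^1$-curves}\label{sec:log}

\subsection{Proof of Theorem \ref{thm:main}}

On the center we have the residue sequence
\begin{equation}\label{equ:residue}
0\to\Omega_{\uY}\to\Omega_X|_{\uY}\to\ocM_Y^{gp}\otimes\cO_{\uY}\to0 .
\end{equation}

\medskip\noindent
{\bf Step 1. Find a rational curve in the center.}
By \eqref{equ:residue}, $f^*T_{\uY}$ is a quotient of $f^*T_X$, so it is ample. By Theorem \ref{thm:rational}, $\uY$ is separably rationally connected. Hence $\ocM_Y$ is the constant sheaf $P$, by \cite[Lemma 3.4]{CZ}. Let $\delta$ run over a finite set of non-zero generators of $P$, and put
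\begin{equation}\label{equ:E}
\cE=T_X|_{\uY}\oplus\bigoplus_\delta L(\delta).
\end{equation}
Applying Theorem \ref{thm:rational} to $\cE$ gives a rational curve $g:\PP^1\to\uY$ with positive contact, such that $g^*T_X$ is ample.

\medskip\noindent
{\bf Step 2. Deform it into the interior.}
This step is due to Chen and Zhu. A rational curve in a proper center with constant $\ocM_Y$, whose total contact order is non-negative, lifts to a stable log map with at most one marking \cite[Corollary 4.16]{CZ}. Since $H^1(g^*T_X)=0$, the lift of $g$ deforms to a non-degenerate log map with the same contact order \cite[Section 2.2]{CZ}. This contact order is non-zero, so we get an $\A^1$-curve on $X^\circ$, and $T_X$ is ample on its completion. The two-point evaluation map of its deformations is generically smooth, as in \cite[Proposition 2.7]{CZ}. Hence $X^\circ$ is separably $\A^1$-connected. \qed

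\begin{remark}\label{rem:compare}
The hypotheses of Theorem \ref{thm:CZ} give a curve as in Theorem \ref{thm:main}, of genus zero. Let $R_1,\dots,R_l$ be the free curves in the definition of a fully free center, and let $R_0$ be very free in $\uY$. Move them through a common general point. Attach $R_0$ and many copies of each other $R_j$ to a contracted $\PP^1$, so that the resulting tree has positive contact. The residue of a section of $\Omega_X$ on this tree is a constant in $P^{gp}\otimes\kk$. The connecting map of \eqref{equ:residue} is given by first Chern classes, so this constant is killed by the contact order of every $R_j$, and is zero. The section thus lies in $\Omega_{\uY}$. It vanishes on $R_0$, and therefore everywhere. So $T_X$ is ample on a general smoothing of the tree in $\uY$.
\end{remark}

\subsection{Curves from slopes}

The next statement is an instance of the duality between pseudo-effective divisors and movable curves \cite{BDPP}.

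\begin{proposition}\label{prop:curve}
Let $Y$ be a polarized smooth projective variety with $\mu_{\max}(\Omega_Y)\leq0$. Every vector bundle $\cE$ on $Y$ with $\mu_{\min}(\cE)>0$ is ample on some curve.
\end{proposition}

\begin{proof}
Let $\mu_1,\dots,\mu_r>0$ be the Harder--Narasimhan slopes of $\cE$, with multiplicities. Since $\mu_{\max}(\Omega_Y)\leq0$, semistable sheaves on $Y$ are strongly semistable \cite[Theorem 2.1]{MR}. By \cite{RR}, the bundle associated with $\cE$ by a representation of $GL_r$ is then filtered, in codimension one, by semistable sheaves. Their slopes are the values of weights of the representation on $(\mu_i)$.

Let $\pi:Y'\to Y$ be the flag bundle of $\cE$, with tautological subquotients $L_i$. The weights of $\pi_*\cO(-\sum m_iL_i)$ lie in the convex hull of the permutations of $(-m_i)$. So if $\pi^*M-\sum m_iL_i$ is effective, then
\[
\deg M\geq\min_{\sigma\in\mathfrak S_r}\sum_im_i\mu_{\sigma(i)}.
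\]
This inequality extends to pseudo-effective classes. Fix an ample class $A$ on $Y'$. It follows that the set of $c\in\mathbb R_{\geq0}^r$ for which $D_c=A-\sum c_iL_i$ is pseudo-effective is compact.

Maximize $\operatorname{vol}(D_c)\prod c_i$ on this set. At a maximum, $D_c$ is big and all $c_i$ are positive. Put $d=\dim Y'$. The volume is differentiable on the big cone, with derivative $d$ times the positive intersection product $\langle D_c^{d-1}\rangle$ \cite[Theorem 5.6]{Cut}. Hence
\[
d\,\langle D_c^{d-1}\rangle\cdot L_i=\operatorname{vol}(D_c)/c_i>0\qquad\text{for all }i.
\]
The class $\langle D_c^{d-1}\rangle$ is a limit of positive multiples of images of irreducible complete intersection curves on birational models of $Y'$. On one of these curves all $L_i$ have positive degree, and $\cE$ is ample on its normalization.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:slope}]
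By \eqref{equ:residue} we have $\mu_{\max}(\Omega_{\uY})<0$. The bundle \eqref{equ:E} has positive $\mu_{\min}$. Apply Proposition \ref{prop:curve} and Theorem \ref{thm:main}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:ample}]
Suppose that $\Omega_X|_{\uY}$ has a non-zero saturated subsheaf of non-negative degree. By (1) and \eqref{equ:residue}, it has degree zero and injects into $\cO_{\uY}^r$. A reflexive subsheaf of $\cO_{\uY}^r$ of degree zero is trivial, so $\Omega_X|_{\uY}$ has a non-zero section. This is impossible, since $H^0(\Omega_{\uY})=0$ by (1), and the connecting map $\kk^r\to H^1(\Omega_{\uY})$ is injective by (2). Now apply Theorem \ref{thm:slope}.
\end{proof}

\end{document}
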